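# Positive energy representations of based loop groups and local normality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be a 1-connected simple compact Lie group. We consider continuous unitary representations of level $k$ of the based loop group of $K$, or of $C_c^\infty(\mathbb R,K)$, in which translations have a positive generator. We show that such a representation has smooth and analytic vectors, and that on every bounded interval it extends to a normal representation of the local von Neumann algebra of the vacuum representation. No ground state is assumed. We also construct a positive energy representation of the based loop group which is not normal on a half-line. This settles the question, raised by Henriques, whether positivity of the energy implies local normality. The answer is yes away from the base point, and no for intervals ending at the base point.

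**2020 Mathematics Subject Classification.** Primary 22E67; Secondary 22E66, 81T05

**Keywords.** based loop group, positive energy representation, smooth vector, local normality, conformal net, soliton

## 1. Introduction

Let $K$ be a 1-connected simple compact Lie group and let $\widetilde LK$ be the universal central extension of $C^\infty(S^1,K)$ by $\mathbb T$, cf. [16]. We identify $S^1$ with $\widehat{\mathbb R}=\mathbb R\cup\{\infty\}$ by $x\mapsto\frac{x-i}{x+i}$. For a closed interval $I\subset\mathbb R$, let $G_I\subset\widetilde LK$ be the preimage of the loops supported in $I$, and let $G$ be the union of the $G_I$ with $I$ compact. The *based loop group* $G_\infty$ is the preimage of the loops which agree with $\mathbf 1$ to infinite order at $\infty$. It contains $G$ as a dense subgroup. The translations $\tau_tg=g(\cdot-t)$ act on both groups.

Fix an integer $k\geq1$. A unitary representation $\pi$ has *level* $k$ if $z\in\mathbb T$ acts by $z^k$. A representation of $G$ is called continuous if it is strongly continuous on each $G_I$ with $I$ compact. A continuous representation $\pi$ of $G$ or $G_\infty$ has *positive energy* if there is a self-adjoint operator $H\geq0$ with
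$$e^{itH}\pi(g)e^{-itH}=\pi(\tau_tg).$$
The basic example is the restriction of the level $k$ vacuum representation $\pi_0$ of $\widetilde LK$. We write $\mathcal H_0$ for its Hilbert space and $\Omega$ for its vacuum vector. The algebras $\mathcal A(I):=\pi_0(G_I)''$ form the loop group conformal net [4]. We call $\pi$ *normal on $I$* if $\pi_0(g)\mapsto\pi(g)$, $g\in G_I$, extends to a normal representation of $\mathcal A(I)$.

On the line the spectrum of $H$ is continuous and there is no highest weight theory. Henriques [7, 8] proposed to study instead the representations of $G_\infty$ which are normal on all intervals, half-lines included. These are the solitons of the net, and he conjectured that they are characterized by positivity of the energy. Del Vecchio, Iovieno and Tanimoto [2] proved that solitons have positive energy.

In the other direction, the results known to us need further hypotheses. Positive energy representations of the full loop group are locally normal [4, 19]. Tanimoto [18] showed that the Schwartz loop algebra has only one ground state at each level. Janssens and Neeb [10] reduced smooth positive energy representations of gauge groups, for flows without fixed points, to circles and lines. In the non-compact case they obtained a classification under assumptions on the ground states.

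We prove that **every positive energy representation of level $k$ is normal on every compact interval** (Theorem 4.4). We then show that **it need not be normal on half-lines** (Theorem 5.1). Thus the conjecture fails if intervals ending at the base point are admitted, while its open implication holds for all other intervals.

The starting point is an idea of Zellner [20]. The adjoint orbit of the Hamiltonian has a large convex hull. The resulting inequalities, together with Nelson's commutator theorem and the Trotter formula, force a continuous representation to be smooth, see also [15]. The argument in [20] uses finite-dimensional subalgebras containing the Hamiltonian, which are not available on the line. In Section 2 we replace them by Kato's product formula. For representations already known to be smooth, such inequalities appear in [10].

In Section 3 we use the same inequality again to show that the currents satisfy the relations of the integrable vacuum module. A related algebraic result on the circle is in [12]. Section 4 compares $\pi$ with $\pi_0$ by Ward identities and reflection positivity. The comparison is in the spirit of the phase space expansions in [1] and of the insertions along intervals in [9]. Section 5 contains the counterexample.

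## 2. Smooth vectors

In Sections 2–4, $\pi:G\to\mathrm U(\mathcal H)$ is a positive energy representation of level $k$. Scalar products are antilinear in the first variable.

Let $\mathfrak k$ be the Lie algebra of $K$ and $\mathfrak g:=\mathfrak k_{\mathbb C}$. Let $X\mapsto X^*$ be the antilinear involution which is $-1$ on $\mathfrak k$. Let $(\cdot|\cdot)$ be the invariant bilinear form for which long roots have square length $2$, and put $|X|^2:=(X^*|X)$. For $\mathfrak g$-valued functions, $\|\xi\|$ denotes the $L^2$-norm. We set
$$\omega(\xi,\eta):=\frac1{2\pi i}\int(\xi'|\eta)\,dx,\qquad\kappa:=\frac k{4\pi}.$$
The Lie algebra of $G$ is $C_c^\infty(\mathbb R,\mathfrak k)\oplus i\mathbb Rc$, with cocycle $\omega(\xi,\eta)c$, and $c$ acts in $\pi$ by $k$. A loop $g$ acts on it by
$$\mathrm{Ad}(g)\xi=g\xi g^{-1}+\frac c{2\pi i}\int(g^{-1}g'|\xi)\,dx.\tag{1}$$

**Definition 2.1.** For $\xi\in C_c^\infty(\mathbb R,i\mathfrak k)$, let $g_\xi(t)\in G$ solve $g_\xi^{-1}\dot g_\xi=i\tau_t\xi$, $g_\xi(0)=\mathbf 1$. Then $t\mapsto(g_\xi(t),t)$ is a one-parameter group of $G\rtimes\mathbb R$. We define the self-adjoint operator $H_\xi$ by $e^{itH_\xi}=\pi(g_\xi(t))e^{itH}$.

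**Remark 2.2.** A computation in $G\rtimes\mathbb R$ involving bounded supports and bounded times can be carried out in the double extension of the loop group of a sufficiently long circle. We may therefore use two facts about that group, cf. [5] and [20, Sect. 2.3]. The first is the Trotter formula
$$\exp(t(a+b))=\lim_{n\to\infty}\big(\exp(\tfrac tna)\exp(\tfrac tnb)\big)^n.$$
The second is the formula for the adjoint action, which in our normalization gives
$$\pi(g)H\pi(g)^{-1}=H_\xi+\kappa\|\xi\|^2\qquad\text{for }g\in G,\ \xi=-ig'g^{-1}.\tag{2}$$

**Lemma 2.3.** *Let $H_\xi$ and $H_\eta$ be bounded below and let $0<s<1$. Then $H_{s\xi+(1-s)\eta}$ is the form sum of $sH_\xi$ and $(1-s)H_\eta$. In particular, its form domain is the intersection of their form domains.*

*Proof.* Add constants to $sH_\xi$ and $(1-s)H_\eta$ to obtain operators $A,B\geq0$. Add the sum of these constants to $H_{s\xi+(1-s)\eta}$ to obtain $M$. The functions
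$$F_n(z):=(e^{izA/n}e^{izB/n})^n$$
are contraction-valued and strongly continuous for $\operatorname{Im}z\geq0$, and holomorphic for $\operatorname{Im}z>0$. By the Trotter formula in the group, $F_n(t)\to e^{itM}$ strongly for real $t$.

The matrix coefficients of $F_n|_{\mathbb R}$ have only non-negative frequencies. This property passes to bounded pointwise limits, so $M\geq0$. The Poisson formula now gives $F_n(is')\to e^{-s'M}$ for $s'>0$.

By Kato's theorem [13], this limit is also $e^{-s'S}\Pi$. Here $\Pi$ is the projection onto the closure of $\mathcal D(A^{1/2})\cap\mathcal D(B^{1/2})$, and $S$ is the form sum on that subspace. Since $e^{-s'M}$ is injective, $\Pi=\mathbf 1$ and $M=S$. □

**Lemma 2.4.** *For all $\xi\in C_c^\infty(\mathbb R,i\mathfrak k)$ we have $H_\xi\geq-\kappa\|\xi\|^2$.*

*Proof.* Solve $g'=i\xi g$ with $g=\mathbf 1$ near $-\infty$, and let $g_+\in K$ be the value of $g$ near $+\infty$. The set of $Y\in i\mathfrak k$ with $\exp(iY)=g_+^{-1}$ contains a coset of a full lattice in a maximal abelian subspace. Hence $0$ is a convex combination of finitely many such elements $Y_j$.

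For large $L$ choose a real test function $b_L$, supported to the right of $\operatorname{supp}\xi$, with $\int b_L=1$ and $\|b_L\|^2=O(1/L)$. Each $\xi_j:=\xi+b_LY_j$ has the form $-ig_j'g_j^{-1}$ with $g_j\in C_c^\infty(\mathbb R,K)$. By (2), $H_{\xi_j}\geq-\kappa\|\xi\|^2-O(1/L)$. Since $\xi$ is a convex combination of the $\xi_j$, Lemma 2.3 gives the same bound for $H_\xi$. Let $L\to\infty$. □

We use the Fréchet spaces
$$\mathfrak s:=\bigcap_lW^{l,2}(\mathbb R,\mathfrak g),\qquad\mathcal D:=\bigcap_l\mathcal D(H^l).$$
Writing $\xi(x)=\int\widehat\xi(p)e^{ipx}dp$, we call the points of $\operatorname{supp}\widehat\xi$ the *frequencies* of $\xi$. Fix $E>0$, and let $P$ be the spectral projection of $H$ for $[0,E]$. The letter $C$ denotes constants depending only on $K$, $k$ and $E$.

**Theorem 2.5.** *There is a continuous bilinear map $\mathfrak s\times\mathcal D\to\mathcal D$, $(\xi,v)\mapsto J(\xi)v$, with the following properties.*

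(a) *$J(\xi)^*\supset J(\xi^*)$, $\ [H,J(\xi)]=iJ(\xi')$, and $[J(\xi),J(\eta)]=J([\xi,\eta])+k\omega(\xi,\eta)$.*

(b) *If $\xi=\xi^*$, then $J(\xi)$ and $H+J(\xi)$ are essentially self-adjoint on $\mathcal D$, and*
$$H+J(\xi)+\kappa\|\xi\|^2\geq0.\tag{3}$$
*If in addition $\xi$ has compact support, then $\overline{H+J(\xi)}=H_\xi$ and $\pi(\exp(it\xi))=e^{it\overline{J(\xi)}}$.*

(c) *$\|PJ(\xi)P\|\leq C\|\xi\|$. If the frequencies of $\xi$ lie in $[0,\infty)$, then $J(\xi)P=PJ(\xi)P$. If they lie in $[E,\infty)$, then $J(\xi)P=0$.*

*Proof.* Let $h_\xi$ be the closed form of $H_\xi$. Apply Lemma 2.3 to the pairs $(\xi,-\xi)$ and $(0,2\xi)$. It follows that all $h_\xi$ have the domain $\mathcal D(H^{1/2})$. By the same lemma $\xi\mapsto h_\xi$ is affine, so $j(\xi):=h_\xi-h_0$ is linear in $\xi$. Lemma 2.4, applied to all real multiples of $\xi$, gives
$$|j(\xi)(v,v)|\leq2\sqrt\kappa\,\|\xi\|\,\|H^{1/2}v\|\,\|v\|.$$

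Put $N:=H+\mathbf 1$. The operator $B(\xi)$ of the form $j(\xi)(N^{-1/2}\cdot,N^{-1/2}\cdot)$ is bounded. The map $B$ extends to a bounded complex linear map on $L^2(\mathbb R,\mathfrak g)$, and
$$e^{itH}B(\xi)e^{-itH}=B(\tau_t\xi).\tag{4}$$
For $\xi\in\mathfrak s$ the right-hand side is norm smooth in $t$. Hence $B(\xi)$ preserves each $\mathcal D(N^l)$ and satisfies $[H,B(\xi)]=iB(\xi')$. Its norm on $\mathcal D(N^l)$ is bounded by a multiple of the $W^{l,2}$-norm of $\xi$. Set $J(\xi):=N^{1/2}B(\xi)N^{1/2}$. This gives the continuity, the first two assertions of (a), and the first assertion of (c). Inequality (3) follows from Lemma 2.4 by continuity.

For $\xi=\xi^*$, the operators $J(\xi)$, $H+J(\xi)$ and their commutators with $N$ are form bounded by $N$. The commutator theorem [17, Thm. X.36] yields essential self-adjointness. For compactly supported $\xi$ we have $H+J(\xi)\subset H_\xi$, so $\overline{H+J(\xi)}=H_\xi$. The products $(e^{itH_\xi/n}e^{-itH/n})^n$ converge to $\pi(\exp(it\xi))$ by Remark 2.2. They converge to $e^{it\overline{J(\xi)}}$ by [17, Thm. VIII.31]. This proves (b).

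Let $\zeta,\eta\in C_c^\infty(\mathbb R,\mathfrak k)$, $g=\exp(t\zeta)$ and $v,w\in\mathcal D$. By (1) and (b),
$$\langle w,\pi(g)J(\eta)v\rangle=\langle J((g\eta g^{-1})^*)w,\pi(g)v\rangle+\frac k{2\pi i}\int(g^{-1}g'|\eta)\,dx\,\langle w,\pi(g)v\rangle.$$
Differentiation at $t=0$ gives the last relation in (a). It extends to $\mathfrak s$ by linearity and continuity.

Finally, let $\xi$ have frequencies in $[a,\infty)$, and let $P'$ be the spectral projection of a compact subset of $(E-a,\infty)$. Multiply (4) by $P'$ on the left and by $P$ on the right. As functions of $t$, the left side has frequencies $>-a$ and the right side has frequencies $\leq-a$. Both therefore vanish, and $J(\xi)P\mathcal H$ lies in the spectral subspace of $[0,E-a]$. This proves the second assertion of (c). It proves the third for $a>E$, and the case $a=E$ follows by approximation. □

## 3. Vectors of bounded energy

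### 3.1. Analytic vectors.

For $0<\varepsilon\leq1$ put $|\xi|_\varepsilon^2:=\varepsilon^{-1}\|\xi\|^2+\varepsilon\|\xi'\|^2$.

**Lemma 3.1.** *For $\xi_1,\dots,\xi_m\in\mathfrak s$ and $0<\varepsilon\leq1$,*
$$\|J(\xi_1)\cdots J(\xi_m)P\|\leq C^m\,m!\,|\xi_1|_\varepsilon\cdots|\xi_m|_\varepsilon.$$
*In particular, every vector in $P\mathcal H$ is analytic for every $J(\xi)$.*

*Proof.* Both $\|\xi\|$ and $\sup|\xi|$ are at most $|\xi|_\varepsilon$. Thus $|[\xi,\eta]|_\varepsilon$ and $|\omega(\xi,\eta)|$ are at most $C|\xi|_\varepsilon|\eta|_\varepsilon$. Let $b_m$ be the supremum of $\|PJ(\xi_1)\cdots J(\xi_m)P\|$ over all $\xi_j$ with $|\xi_j|_\varepsilon\leq1$.

Split $\xi_1=\xi_++\xi_-$ into its positive and negative frequency parts, both of norm at most $1$. By Theorem 2.5(c), $PJ(\xi_-)=PJ(\xi_-)P$ and $J(\xi_+)P=PJ(\xi_+)P$. Commuting $J(\xi_+)$ to the right gives
$$b_m\leq Cb_{m-1}+C(m-1)(b_{m-1}+b_{m-2}).$$
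Hence $b_m\leq C^mm!$ with a new constant. For $|\xi_j|_\varepsilon\leq1$, the square of the norm in the lemma is at most $b_{2m}$, and $(2m)!\leq4^m(m!)^2$. □

### 3.2. Nilpotency of the root currents.

Let $\mathcal R\subset\mathfrak g$ be the $\mathrm{Ad}(K)$-orbit of a unit root vector for the highest root. For $X\in\mathcal R$ and $Z:=[X,X^*]$ we have
$$Z^*=Z,\quad|Z|^2=2,\quad[Z,X]=2X,\quad(X|X)=(Z|X)=0.$$
In particular, the operators $J(fX)$ with scalar $f$ commute with each other. Define
$$a_\varepsilon(x):=\int_{-\infty}^Ee^{\varepsilon p}e^{ipx}\,dp.$$

**Proposition 3.2.** *For $X\in\mathcal R$ and $0<\varepsilon\leq1$ we have $J(a_\varepsilon X)^{k+1}P=0$.*

*Proof.* Put $m:=k+1$ and
$$B(\varepsilon):=J(a_\varepsilon X)^m|_{P\mathcal H},\qquad T(\varepsilon):=B(\varepsilon)^*B(\varepsilon).$$
By Lemma 3.1 these are norm smooth functions of $\varepsilon$. Since $|a_\varepsilon X|_\varepsilon\leq C/\varepsilon$, the lemma also gives
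$$\|T(\varepsilon)\|\leq C\varepsilon^{-2m}.\tag{5}$$
As $ia_\varepsilon'=-\partial_\varepsilon a_\varepsilon$, Theorem 2.5(a) gives $HB=-\partial_\varepsilon B+BH$. Therefore, on $P\mathcal H$,
$$B^*HB=-\tfrac12\partial_\varepsilon T+\operatorname{Re}(TH).\tag{6}$$

Let $u(x):=\int_0^\infty e^{-\varepsilon p}e^{ipx}dp=(\varepsilon-ix)^{-1}$ and $b:=J(uZ)$. By Theorem 2.5(c), $b$ preserves $P\mathcal H$, and only the frequencies in $[0,E]$ contribute there. Thus $\|bP\|\leq C$, uniformly in $\varepsilon$.

For $p\leq E$, the Fourier transform of $ua_\varepsilon$ equals
$$\int_0^\infty e^{-\varepsilon q}e^{\varepsilon(p-q)}dq=\frac{e^{\varepsilon p}}{2\varepsilon}.$$
Hence $J(ua_\varepsilon X)P=\frac1{2\varepsilon}J(a_\varepsilon X)P$. Since $[b,J(a_\varepsilon X)]=2J(ua_\varepsilon X)$ commutes with $J(a_\varepsilon X)$, we obtain on $P\mathcal H$
$$bB=\frac m\varepsilon B+Bb.\tag{7}$$

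Apply (3) to $\xi=-\lambda(u+\bar u)Z$ with $\lambda:=m/k$. As $\|u+\bar u\|^2=2\pi/\varepsilon$, it reads
$$H\geq\lambda(b+b^*)-\frac{k\lambda^2}\varepsilon.$$
Evaluate this on the range of $B$ and insert (6) and (7). The result is
$$-\tfrac12\partial_\varepsilon T\geq\frac{m^2}{k\varepsilon}\,T-C\|T\|\mathbf 1.$$
So $S(\varepsilon):=\varepsilon^{2m^2/k}T(\varepsilon)\geq0$ satisfies $\partial_\varepsilon S\leq2C\|S\|\mathbf 1$. For $0<\delta<\varepsilon\leq1$ this implies
$$\|S(\varepsilon)\|\leq\|S(\delta)\|+2C\int_\delta^\varepsilon\|S(t)\|\,dt,$$
and Gronwall's inequality gives $\|S(\varepsilon)\|\leq e^{2C}\|S(\delta)\|$. Since $m^2/k>m$, (5) shows that $S(\delta)\to0$ as $\delta\to0$. Thus $S=0$. □

### 3.3. A bounded map on the vacuum module.

Let $V=\bigoplus_{n\geq0}V_n\subset\mathcal H_0$ be the integrable vacuum module of level $k$, graded by $L_0$. The Laurent monomial $Xz^m$ acts on $V$ by an operator $X(m)$, with $X(m)^*=X^*(-m)$. Put $\mathfrak n:=z^{-1}\mathfrak g[z^{-1}]$. We use three standard facts.

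(V1) $V=U(\mathfrak n)\Omega$, and the annihilator of $\Omega$ in $U(\mathfrak n)$ is the left ideal generated by the elements $(Xz^{-1})^{k+1}$, $X\in\mathcal R$. Indeed, the maximal submodule of the induced vacuum module is generated by one singular vector of this form [3], [11, Cor. 10.4], and its $K$-orbit spans the $\mathfrak g$-module it generates.

(V2) The weights $\mu$ of $\mathfrak g$ in $V_n$ satisfy $|\mu|^2\leq2kn$ [11, Prop. 11.4].

(V3) Let $(X_b)$ be an orthonormal basis of $\mathfrak g$, let $\mathrm{Cas}$ be the Casimir operator of $\mathfrak g$, and let $h^\vee\geq2$ be the dual Coxeter number. The Sugawara formula [11, Sect. 12.8] says that
$$(k+h^\vee)L_0=\tfrac12\mathrm{Cas}+D,\qquad D:=\sum_{m\geq1}\sum_bX_b(-m)X_b(-m)^*.$$

**Definition 3.3.** Let $\mathfrak n_\infty\supset\mathfrak n$ be the Lie algebra of germs at $\infty$ of holomorphic functions $\gamma(z)=\sum_{n\geq1}\gamma_nz^{-n}$ with values in $\mathfrak g$. Put
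$$\widetilde\gamma(p):=\sum_{n\geq1}\gamma_n\frac{(-i)^np^{n-1}}{(n-1)!},\qquad\rho(\gamma):=J\Big(\int_0^E\widetilde\gamma(p)e^{ipx}dp\Big)\Big|_{P\mathcal H}\in B(P\mathcal H).$$
Then $\gamma(z)=\int_0^\infty\widetilde\gamma(p)e^{ipz}dp$ for large $\operatorname{Im}z$, and
$$\|\rho(Xz^{-n})\|\leq C|X|\frac{E^{n-1}}{(n-1)!}.\tag{8}$$
The map $\gamma\mapsto\widetilde\gamma$ turns brackets into convolutions over $[0,p]$, and $\omega$ vanishes on pairs of functions with non-negative frequencies. So $\rho$ is a Lie algebra homomorphism by Theorem 2.5. With $\gamma^\sharp(z):=\gamma(\bar z)^*$, the formula
$$\gamma\cdot T:=\rho(\gamma^\sharp)^*\,T-T\rho(\gamma)$$
therefore defines a representation of $\mathfrak n_\infty$ on $B(P\mathcal H)$.

**Proposition 3.4.** *There is a linear map $\Phi:V\to B(P\mathcal H)$ with $\Phi(u\Omega)=u\cdot\mathbf 1$ for all $u\in U(\mathfrak n)$. It satisfies $\|\Phi(v)\|\leq C\|v\|$.*

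*Proof.* Let $X\in\mathcal R$. Let $A^+$ and $A^-$ be the compressions to $P\mathcal H$ of $J(X\int_0^Ee^{ipx}dp)$ and $J(X\int_{-E}^0e^{ipx}dp)$. Then $(Xz^{-1})\cdot T=i(A^-T+TA^+)$.

The positive and negative frequency parts of $J(a_\varepsilon X)$ commute. By Theorem 2.5(c), their compressions tend to $A^+$ and $A^-$ in norm as $\varepsilon\to0$. For $m=k+1$, Proposition 3.2 thus gives
$$(Xz^{-1})^m\cdot\mathbf 1=i^m\sum_j\binom mj(A^-)^j(A^+)^{m-j}=i^m\lim_{\varepsilon\to0}PJ(a_\varepsilon X)^m|_{P\mathcal H}=0.$$
By (V1), $\Phi$ is well defined.

Let $r_n$ be the norm of $\Phi|_{V_n}$. For each fixed $n$, (8) bounds $r_n$ in terms of $K$, $k$ and $E$. By (V2), $\mathrm{Cas}\leq2kn+O(\sqrt n)$ on $V_n$. By (V3), it follows that $D\geq n$ on $V_n$ for large $n$. For such $n$ and $v\in V_n$, write
$$v=\sum_{m=1}^n\sum_bX_b(-m)v_{m,b},\qquad v_{m,b}:=X_b(-m)^*D^{-1}v\in V_{n-m}.$$
Then $\sum\|v_{m,b}\|^2=\langle v,D^{-1}v\rangle\leq\|v\|^2/n$. With (8) we obtain
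$$r_n\leq\frac C{\sqrt n}\sum_{m=1}^n\frac{E^{m-1}}{(m-1)!}\,r_{n-m}.$$
Hence $2^nr_n\leq Cn^{-1/2}\max_{l<n}2^lr_l$ for large $n$, so the sequence $2^nr_n$ is bounded. The $V_n$ are mutually orthogonal and $\sum r_n^2\leq C$, which proves the estimate. □

## 4. Local normality

### 4.1. Ward identities.

Let $\mathcal W$ be the enveloping algebra of $C^\infty(\widehat{\mathbb R},\mathfrak g)\oplus\mathbb Cc$ modulo the relation $c=k$. It is a $*$-algebra. It acts on the smooth vectors of $\pi_0$, and this action is continuous in each loop [6]. Put $\langle y\rangle:=\langle\Omega,\pi_0(y)\Omega\rangle$.

Every loop is the sum of a loop extending holomorphically to the upper half-plane and the adjoint of such a loop. Hence $\langle\cdot\rangle$ is the unique linear functional on $\mathcal W$ with $\langle1\rangle=1$ and
$$\langle y\xi\rangle=0=\langle\xi^*y\rangle\quad\text{for }y\in\mathcal W\text{ and }\xi\text{ holomorphic in the upper half-plane.}\tag{9}$$

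The formula $(\theta\xi)(x):=-\xi(1/x)^*$ satisfies $\omega(\theta\xi,\theta\eta)=\overline{\omega(\xi,\eta)}$. It therefore defines an antilinear involutive $*$-automorphism $\theta$ of $\mathcal W$. It preserves the loops occurring in (9), so
$$\langle\theta y\rangle=\overline{\langle y\rangle}.\tag{10}$$

Let $I:=[-\frac12,\frac12]$, and let $\mathcal U\subset\mathcal W$ be the unital subalgebra generated by the loops supported in $I$. Loops vanishing at $\infty$ belong to $\mathfrak s$. By Theorem 2.5, the subalgebra they generate acts on $\mathcal D$. We denote this action by $\pi$. In particular, $\pi(y)$ is defined for $y\in\mathcal U$.

**Definition 4.1.** Let $\mathfrak m$ be the Lie algebra of holomorphic functions $\{|z|<2\}\setminus I\to\mathfrak g$ which are smooth up to the real axis from above and from below. Denote the two boundary values of $\gamma\in\mathfrak m$ by $\gamma^\uparrow$ and $\gamma^\downarrow$. Let $\mathfrak m_+$ consist of the elements holomorphic on the whole disc. Let $\mathfrak m_-$ consist of those which extend holomorphically to $\widehat{\mathbb C}\setminus I$ and vanish at $\infty$.

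By the Plemelj formula, $\mathfrak m=\mathfrak m_-\oplus\mathfrak m_+$, and $\gamma\mapsto\gamma^\downarrow-\gamma^\uparrow$ maps $\mathfrak m_-$ onto the loops supported in $I$.

For $\gamma\in\mathfrak m$, choose smooth loops $\eta^\uparrow,\eta^\downarrow$ which agree with $\gamma^\uparrow,\gamma^\downarrow$ on $I$ and with each other outside $I$. For $y\in\mathcal U$ put
$$L(\gamma)y:=\eta^\downarrow y-y\eta^\uparrow=(\gamma^\downarrow-\gamma^\uparrow)y+[\eta^\uparrow,y].\tag{11}$$
The last expression lies in $\mathcal U$ and does not depend on the choice. For $\gamma\in\mathfrak m_-$ we may take $\eta^\uparrow=\gamma^\uparrow$ and $\eta^\downarrow=\gamma^\downarrow$.

From the first expression in (11) we obtain
$$[L(\gamma_1),L(\gamma_2)]-L([\gamma_1,\gamma_2])=k\,\omega(\eta_1^\downarrow,\eta_2^\downarrow)-k\,\omega(\eta_1^\uparrow,\eta_2^\uparrow)=\frac k{2\pi i}\oint_{|z|=1}(\gamma_1'|\gamma_2)\,dz.$$
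So $L$ is a level $k$ representation of the corresponding central extension $\widehat{\mathfrak m}$.

A second level $k$ representation of $\widehat{\mathfrak m}$ is obtained by restricting $\gamma$ to the circle $|z|=1$ and letting $Xz^m$ act as $X(m)$ on the smooth vectors in $\mathcal H_0$. For $u\in U(\widehat{\mathfrak m})$, put $y_u:=L(u)1\in\mathcal U$, and let $v_u\in\mathcal H_0$ be the image of $\Omega$ under $u$ in this second representation.

The subalgebra $\mathfrak m_+$ annihilates both $1$ and $\Omega$. By (11) and induction on the degree, every element of $\mathcal U$ is of the form $y_u$ with $u\in U(\mathfrak m_-)$.

**Lemma 4.2.** *For $u\in U(\mathfrak m_-)$ we have $\|v_u\|^2\leq\|\pi_0(y_u)\Omega\|\,\|\pi_0(y_u^*)\Omega\|$.*

*Proof.* We show by induction on the degree of $u$ that
$$\langle\theta(y_w)\,y_u\rangle=\langle v_w,v_u\rangle\qquad\text{for all }w\in U(\widehat{\mathfrak m}).\tag{12}$$

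The functionals $w\mapsto\langle y_w\rangle$ and $w\mapsto\langle\Omega,v_w\rangle$ both vanish on $\mathfrak m_-U(\widehat{\mathfrak m})+U(\widehat{\mathfrak m})\mathfrak m_+$. For the first one this uses (9). They agree on powers of $c$, so they are equal by the Poincaré–Birkhoff–Witt theorem. With (10) this gives (12) for $u=1$.

Let $\gamma\in\mathfrak m_-$, and put $\gamma^\dagger(z):=\gamma(1/\bar z)^*$. Then $\gamma^\dagger\in\mathfrak m_+$, and $\theta\gamma^\downarrow=-\gamma^\dagger$ on $I$. Hence $[y_w,\theta\gamma^\downarrow]=L(\gamma^\dagger)y_w$. By (9) and (11),
$$\langle\theta(y_w)\,y_{\gamma u}\rangle=\langle\theta(y_w)\gamma^\downarrow y_u\rangle=\langle[\theta(y_w),\gamma^\downarrow]\,y_u\rangle=\langle\theta(y_{\gamma^\dagger w})\,y_u\rangle.$$
On the unit circle $\gamma^\dagger=\gamma^*$, so also $\langle v_w,v_{\gamma u}\rangle=\langle v_{\gamma^\dagger w},v_u\rangle$. This proves (12).

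Now take $w=u$ and apply the Cauchy–Schwarz inequality. By (10), $\|\pi_0(\theta(y_u)^*)\Omega\|=\|\pi_0(y_u^*)\Omega\|$. □

**Proposition 4.3.** *For all $y\in\mathcal U$,*
$$\|P\pi(y)P\|^2\leq C\,\|\pi_0(y)\Omega\|\,\|\pi_0(y^*)\Omega\|.\tag{13}$$

*Proof.* For $\gamma\in\mathfrak m_-\subset\mathfrak n_\infty$, the Fourier transform of $\gamma^\uparrow$ is $\widetilde\gamma$ on $(0,\infty)$ and zero on $(-\infty,0)$. Moreover $(\gamma^\downarrow)^*=(\gamma^\sharp)^\uparrow$. By Theorem 2.5(c),
$$J(\gamma^\uparrow)P=\rho(\gamma)P,\qquad PJ(\gamma^\downarrow)=\rho(\gamma^\sharp)^*P.$$
So (11) shows by induction that $P\pi(y_u)|_{P\mathcal H}=u\cdot\mathbf 1$ for $u\in U(\mathfrak m_-)$.

Write $y=y_u$, where $u$ is a sum of products of elements of $\mathfrak m_-$. Truncate the Laurent series of each factor at order $n$ to obtain $u_n\in U(\mathfrak n)$. By (8), $u_n\cdot\mathbf 1\to u\cdot\mathbf 1$ in norm. The Laurent series converge in the $C^\infty$-topology on $|z|=1$, so $u_n\Omega\to v_u$. Proposition 3.4 now gives $\|P\pi(y)P\|\leq C\|v_u\|$, and Lemma 4.2 completes the proof. □

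### 4.2. Passage to the group.

**Theorem 4.4.** *Every positive energy representation of level $k$ of $G$ or $G_\infty$ is normal on every compact interval.*

*Proof.* It suffices to consider $G$. Composition with an affine map $x\mapsto ax+b$, $a>0$, preserves positivity of the energy and the equivalence class of $\pi_0$. So we may assume $I=[-\frac12,\frac12]$.

Let $\chi,\psi\in P\mathcal H$. By (13), the functional $y\mapsto\langle\chi,\pi(y)\psi\rangle$ is bounded by a multiple of $\|\pi_0(y)\Omega\|+\|\pi_0(y^*)\Omega\|$. The Riesz lemma on $\mathcal H_0\oplus\overline{\mathcal H_0}$ gives $\eta_1,\eta_2\in\mathcal H_0$ with
$$\langle\chi,\pi(y)\psi\rangle=\langle\eta_1,\pi_0(y)\Omega\rangle+\langle\pi_0(y^*)\Omega,\eta_2\rangle\qquad(y\in\mathcal U).\tag{14}$$
We claim that the function
$$F(g):=\langle\chi,\pi(g)\psi\rangle-\langle\eta_1,\pi_0(g)\Omega\rangle-\langle\Omega,\pi_0(g)\eta_2\rangle$$
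vanishes on $G_I$.

Apply Lemma 3.1 to $\pi$ and to $\pi_0$. It shows that $\psi$ and $\Omega$ are analytic vectors for every one-parameter group $\exp(t\zeta)$ of $G_I$. For $g,g'\in G_I$ we have
$$g\exp(t\zeta)g'=gg'\exp(t\,\mathrm{Ad}(g')^{-1}\zeta)=\exp(t\,\mathrm{Ad}(g)\zeta)\,gg'.$$
Use the first form in the first two terms of $F$ and the second form in the third. It follows that $t\mapsto F(g\exp(t\zeta)g')$ is real analytic on $\mathbb R$.

By (14), all derivatives of $F(\exp(t\zeta))$ vanish at $t=0$. Hence $F\circ\exp=0$. Since $G_I$ is locally exponential, $F$ vanishes near $\mathbf 1$. The function
$$(t_1,\dots,t_n)\mapsto F(\exp(t_1\zeta_1)\cdots\exp(t_n\zeta_n))$$
thus vanishes near $0$ and is analytic in each variable separately. Continuing one variable at a time shows that it vanishes identically. As $G_I$ is connected, the claim follows.

Let $\mathcal M:=(\pi\oplus\pi_0)(G_I)''$. By weak continuity, every $T\oplus T_0\in\mathcal M$ satisfies
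$$\langle\chi,T\psi\rangle=\langle\eta_1,T_0\Omega\rangle+\langle\Omega,T_0\eta_2\rangle.$$
Since $E$, $\chi$ and $\psi$ were arbitrary, $T_0=0$ implies $T=0$. So the restriction map $\mathcal M\to\mathcal A(I)$ is an isomorphism of von Neumann algebras. Its inverse, followed by restriction to $\mathcal H$, is the required normal representation. □

**Corollary 4.5.** *Let $\pi$ be a positive energy representation of level $k$ on a non-zero separable Hilbert space, and let $I$ be a compact interval of positive length. Then $\pi|_{G_I}$ is unitarily equivalent to $\pi_0|_{G_I}$.*

*Proof.* The algebra $\mathcal A(I)$ is a type III factor [4]. All non-zero normal representations of such a factor on separable spaces are equivalent. □

## 5. Half-lines

**Theorem 5.1.** *For every $K$ and every $k\geq1$, there is a positive energy representation of $G_\infty$ of level $k$ which is not normal on $[0,\infty)$.*

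*Proof.* Choose $0\neq Z\in i\mathfrak k$, and put
$$\varphi(x):=\tfrac12\log(1+x^2),\qquad g_0:=\exp(i\varphi Z).$$
The Lie algebra of $G_\infty$ is $\mathcal S(\mathbb R,\mathfrak k)\oplus i\mathbb Rc$, where $\mathcal S$ is the Schwartz space. All derivatives of $g_0$ are bounded, so formula (1) with $g=g_0$ defines a continuous automorphism of this Lie algebra. Since $G_\infty$ is a 1-connected regular Lie group, it integrates to an automorphism $\alpha$ of $G_\infty$ [14, Thm. III.1.5]. Then $\pi:=\pi_0\circ\alpha$ is a continuous representation of level $k$.

*Positivity of the energy.* Apply Theorem 2.5 to $\pi_0$, and denote its Hamiltonian by $H^{\mathrm{vac}}$ and its currents by $J$. Let $\chi$ be a real test function equal to $1$ near $0$. Put $\varphi_n:=\chi(\cdot/n)\varphi$, and let $g_n\in G$ be a lift of $\exp(i\varphi_nZ)$.

We have $\|\varphi\,\chi'(\cdot/n)/n\|=O(n^{-1/2}\log n)$. The same estimate for the derivatives shows that $\varphi_n'Z\to\varphi'Z$ in $\mathfrak s$. By (2), the non-negative operators
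$$H^{(n)}:=\pi_0(g_n)H^{\mathrm{vac}}\pi_0(g_n)^{-1}$$
converge on $\mathcal D$ to $H^{\mathrm{vac}}+J(\varphi'Z)+\kappa\|\varphi'Z\|^2$. By Theorem 2.5(b), this operator has a self-adjoint closure $H\geq0$. Hence $e^{itH^{(n)}}\to e^{itH}$ strongly [17, Thms. VIII.25 and VIII.21].

For $g\in G$ we have $\alpha(g)=g_ngg_n^{-1}$ for all large $n$. For fixed $g\in G$ and $t\in\mathbb R$, this gives
$$e^{itH^{(n)}}\pi(g)e^{-itH^{(n)}}=\pi(\tau_tg)$$
for large $n$. Letting $n\to\infty$ gives the same relation with $H$. By density it holds for all $g\in G_\infty$.

*Failure of normality.* Choose a real $f\in C_c^\infty((0,\infty))$ with
$$\exp\Big(i\,\frac{k|Z|^2}{2\pi}\int f(x)\frac{dx}x\Big)=-1.$$
The quantity $\|J(fZ)\Omega\|^2$ is a constant multiple of $\int|p|\,|\widehat f(p)|^2dp$. This Hilbert norm is dilation invariant, and the dilates $f(\cdot/\lambda)$ tend weakly to $0$ in it as $\lambda\to\infty$. By Mazur's lemma there are convex combinations $f_n$ of dilates with $\lambda\geq n$ such that $J(f_nZ)\Omega\to0$.

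For $w_n:=\exp(if_nZ)\in G_{[0,\infty)}$ we get $\pi_0(w_n)\Omega\to\Omega$. By locality and the Reeh–Schlieder theorem [4], $\Omega$ is separating for $\mathcal A([0,\infty))$. Therefore $\pi_0(w_n)\to\mathbf 1$ strongly.

On the other hand, (1) gives
$$\pi(w_n)=\exp\Big(i\,\frac{k|Z|^2}{2\pi}\int\varphi'f_n\,dx\Big)\,\pi_0(w_n).$$
Since $\int\varphi'(x)f(x/\lambda)\,dx\to\int f(x)\,dx/x$ as $\lambda\to\infty$, we obtain $\pi(w_n)\to-\mathbf 1$. A normal representation is strongly continuous on bounded sets, so $\pi$ is not normal on $[0,\infty)$. □

## 6. Open problems

Together with [2], our results give the implications
$$\text{soliton}\ \Longrightarrow\ \text{positive energy}\ \Longrightarrow\ \text{normal on all compact intervals},$$
and they show that the first implication cannot be reversed.

**Problem 6.1.** *Find a condition on $H$ and the currents at infinity which characterizes the solitons among the positive energy representations.*

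We have not treated diffeomorphism groups. The proof of Proposition 3.4 rests on the Sugawara formula, and a substitute for it would be needed for the Virasoro algebra.

**Problem 6.2.** *Is every continuous projective positive energy representation of $\mathrm{Diff}_c(\mathbb R)$ with non-zero central charge normal on compact intervals with respect to a Virasoro net?*
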